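\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Bounding Communication in Linear Algebra by Counting Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2009 Ballard, Demmel, Holtz and Schwartz \cite{BDHS09} extended the
classical communication lower bound for matrix multiplication to a
general class of dense and sparse computations: performing $G$ operations
with a fast memory of $M$ words requires moving at least
$G/(8\sqrt{M})-M$ words. Their proof, like the others we know of, cuts
the execution into segments and applies an extremal inequality, such as
that of Loomis and Whitney, to the work inside a segment.

Here we replace both steps by one short double count over the whole
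execution. We compare the times at which the two inputs of an operation
entered fast memory, and count pairs of operations that share their newer
input. The only tool is the Cauchy--Schwarz inequality. We obtain the
theorem under its original hypotheses and with its original constants.
\end{abstract}

\section{Introduction}

The running time of a matrix computation often depends more on the data
it moves than on the arithmetic it performs. Data moves between a slow
memory and a fast memory of $M$ words, or between processors with $M$
words each. The number of words moved is the {\em bandwidth} cost, and
the number of messages is the {\em latency} cost.

Hong and Kung \cite{HK81} showed that the conventional product of two
$n$-by-$n$ matrices has bandwidth cost $\Omega(n^3/\sqrt{M})$. Irony,
Toledo and Tiskin \cite{ITT04} reproved this with the Loomis--Whitney
inequality \cite{LW49} and treated parallel machines. Ballard, Demmel,
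Holtz and Schwartz \cite{BDHS09,BDHS11} then allowed arbitrary sparsity,
arbitrary scalar operations, and overlap among inputs and outputs. Their
main theorem \cite[Theorem~2]{BDHS09} thereby covers LU and Cholesky
factorization as well as matrix multiplication.

The proofs of these bounds known to us all have two layers. The first
cuts the execution into segments and shows that each segment has access
to $O(M)$ operands. The second shows that $O(M)$ operands support only
$O(M^{3/2})$ operations. The second layer has been supplied by separating
heavy rows from light ones \cite{HK81,Tol99}, by Loomis--Whitney
\cite{ITT04,BDHS09,SLLG19}, and by entropy inequalities \cite{DGKDZ26}.
The last of these works treats all the segments at once, by making the
segment number a random variable.

Here we give a proof with one layer. It starts from the folklore proof of
the three-dimensional Loomis--Whitney inequality (see the usual solution
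of \cite{IMO92}): two operations $(i,j,k)$ and $(i',j,k)$ that share
$B_{kj}$ can be recovered from the two entries $A_{i'k}$ and $C_{ij}$.
Our observation is that {\em if $A_{i'k}$ is used second but entered
fast memory before $B_{kj}$ did, then it was in fast memory together with
$C_{ij}$}. Each word that enters fast memory finds at most $M$ words
there, so such pairs are scarce. This lets us run the count once, on the
entire execution. We never bound the operands or the operations in a
segment, and we do not use Loomis--Whitney. The whole argument is about
as long as a proof of that inequality alone. To our knowledge this use
of arrival order is new.

Section~\ref{sec:bound} recalls the model and proves the theorem.
Section~\ref{sec:consequences} applies the same count to matrix
multiplication, LU, Cholesky and matrix powers. Section~\ref{sec:open}
discusses sharpness and what the argument does not cover.

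\section{The Lower Bound}
\label{sec:bound}

We use the model of \cite{BDHS09}. For each $(i,j)$ in a set $S_C$, the
algorithm computes
\begin{equation}
\label{eqn:model}
Mem(c(i,j)) = f_{ij}\bigl(\, g_{ijk}(Mem(a(i,k)),Mem(b(k,j)))
\text{ for } k\in S_{ij},\ \text{other arguments}\,\bigr).
\end{equation}
Each of the address maps $a$, $b$, $c$ is one-to-one, but their ranges
may overlap in any way. We fix one execution, so the order of the
operations is arbitrary and the index sets may depend on the data. An
{\em evaluation} is a triple $(i,j,k)$ with $(i,j)\in S_C$ and
$k\in S_{ij}$, performed at the step that computes $g_{ijk}$ (if there
are several such steps, choose one). Let $G$ be the number of
evaluations. Let $Q$ be the number of {\em transfers}, i.e., loads and
stores of one word.

The evaluation $(i,j,k)$ needs three operands in fast memory, one of each
{\em type}: the $A$-operand $Mem(a(i,k))$, the $B$-operand $Mem(b(k,j))$,
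and the $C$-operand, which is $Mem(c(i,j))$ or an accumulator for
it.\footnote{The word that receives the value of $g_{ijk}$ counts as an
accumulator. If several words hold partial results for the same $(i,j)$,
we treat them as one operand, which is present as long as any of them is.}
A word may serve as operands of several types, but as at most one of each
type. So fast memory never holds more than $M$ operands of a given type.

A {\em stay} is a maximal interval of time that an operand spends in fast
memory, labeled by that operand. We ignore stays during which no
evaluation uses the operand. Every evaluation thus has an $A$-stay, a
$B$-stay and a $C$-stay, all in progress when it is performed.

The argument is: (1) bound $G$ in terms of the number of stays, by
counting pairs of evaluations in two ways; (2) bound the number of stays
in terms of $Q$.

\begin{lemma}
\label{lemma:pairs}
If there are at most $R$ stays of each type, then $G\le 4R\sqrt{M}$.
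\end{lemma}

\begin{proof}
By the symmetry that exchanges $A$ with $B$ and $i$ with $j$, we may
assume that for at least $G/2$ evaluations the $A$-stay begins no later
than the $B$-stay. Keep only these evaluations. Let $N$ be the number of
pairs $(e,e')$ of them that have the same $B$-stay, with $e$ performed no
later than $e'$ (we allow $e=e'$). If $n_\beta$ of them have the $B$-stay
$\beta$, then by Cauchy--Schwarz
\[
N \;\ge\; \frac12\sum_\beta n_\beta^2
  \;\ge\; \frac{1}{2R}\Bigl(\sum_\beta n_\beta\Bigr)^2
  \;\ge\; \frac{G^2}{8R}.
\]

Now take one such pair, $e=(i,j,k)$ and $e'=(i',j,k)$. The $A$-stay of
$e'$ begins no later than the common $B$-stay and lasts at least until
$e'$. It is therefore in progress when $e$ is performed, and so it
overlaps the $C$-stay of $e$. These two stays are labeled $(i',k)$ and
$(i,j)$, so they determine $e$ and $e'$. Hence $N$ is at most the number
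of overlapping pairs of an $A$-stay and a $C$-stay. In an overlapping
pair, one stay is in progress when the other begins. There are at most
$2R$ choices for the one that begins, and then at most $M$ for its
partner. Thus
\[
\frac{G^2}{8R}\;\le\; N\;\le\; 2RM. \qedhere
\]
\end{proof}

To count stays we need the hypothesis of \cite{BDHS09}, which is phrased
as follows. Place a {\em boundary} at the start of the execution, after
every $M$ transfers, and at the end. An operand is called {\em S2/D2} if
it is created and then discarded between two consecutive boundaries,
without being loaded or stored. Assuming that there are no S2/D2 operands
means that every stay either includes a transfer of its operand or is in
progress at a boundary.

Among the stays of one type, each of the $Q$ transfers accounts for at
most one, and each of the at most $Q/M+2$ boundaries accounts for at most
$M$. So we may take $R=Q+M(Q/M+2)=2(Q+M)$, and Lemma~\ref{lemma:pairs}
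gives $G\le 8(Q+M)\sqrt{M}$. We have proved:

\begin{theorem}[{\cite[Theorem~2]{BDHS09}}]
\label{thm:main}
Every execution of (\ref{eqn:model}) without S2/D2 operands performs at
least
\[
\frac{G}{8\sqrt{M}}-M
\]
loads and stores.
\end{theorem}

A message carries at most $M$ words, so the latency bound of
\cite{BDHS09} follows.

\begin{corollary}
Every such execution uses at least $G/(8M^{3/2})-1$ messages.
\end{corollary}

Both bounds apply to each processor of a parallel machine. There $M$ is
the size of its local memory, $G$ counts the evaluations it performs, and
the transfers are the words it sends or receives.

The comparison of starting times in Lemma~\ref{lemma:pairs} is what makes
segments unnecessary. Suppose that one $B$-operand remains in fast memory
while $n$ $A$-operands pass through, one at a time, each with its own
accumulator. Then about $n^2/2$ pairs of evaluations share a $B$-stay,
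although only $n$ pairs of an $A$-stay and a $C$-stay overlap. Such
evaluations must be grouped by their $A$-stays instead, and the
comparison does exactly that.

Regarding related work, periods of residence in fast memory already
appear in \cite{BDHS09}, where they are used to count the operands of a
segment. Up to a constant factor, the statement of
Lemma~\ref{lemma:pairs} also follows from the segment method; our
contribution is its direct proof. The lemma can be read as a bound on the
number of distinct triangles that ever appear in a graph under edge
insertions and deletions. Related square-root bounds on amortized update
time are known for triangle queries in databases, by heavy/light
partitioning \cite{KNNOZ20} and, up to logarithmic factors, by
intersecting the lifespans of tuples \cite{AKOS23}.

\section{Consequences for Matrix Multiplication, $LU$, and Cholesky}
\label{sec:consequences}

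Boundaries entered the proof only because the hypothesis of
Theorem~\ref{thm:main} mentions them. In applications it is easier to
count the stays that cause no communication. If there are at most $D$ of
these of each type, we may take $R=Q+D$ in Lemma~\ref{lemma:pairs}. This
gives a bound that needs no hypothesis about S2/D2 operands:

\begin{corollary}
\label{cor:free}
If at most $D$ stays of each type include no transfer of their operand,
then $Q\ge G/(4\sqrt{M})-D$.
\end{corollary}

In the rest of this section the machine is sequential, fast memory starts
empty, the outputs must end in slow memory, and no entry is computed
twice. As in \cite{BDHS09}, $G$ counts only multiplications that
contribute to an output.

\subsection{Single Operations}

Matrix multiplication, LU and Cholesky, whether dense or sparse, fit
(\ref{eqn:model}) with $g_{ijk}$ equal to $A_{ik}B_{kj}$, $L_{ik}U_{kj}$
and $L_{ik}L_{jk}$, respectively. In each case $D=0$. Indeed, an $A$- or
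$B$-stay begins either with a load or with the computation of an output
entry, and that entry must be stored before the stay ends. A $C$-stay
receives a contribution to an output, which would be lost unless the stay
included a store. This yields:

\begin{corollary}
Conventional matrix multiplication, LU factorization and Cholesky
factorization each require at least $G/(4\sqrt{M})$ loads and stores. For
dense $n$-by-$n$ matrices this is $\Omega(n^3/\sqrt{M})$.
\end{corollary}

\subsection{Compositions of Operations}

Suppose that we compute $A^{s+1}=A^s\cdot A$ for $s=1,\dots,t-1$, with any
interleaving, where $A$ is $n$-by-$n$ and only $A^t$ is an output.
Following \cite{BDHS09}, take the pair $(s,i)$ as the row index, so that
all the products form one instance of (\ref{eqn:model}). By the reasoning
above, a stay without a transfer must be the stay in which an entry of
one of $A^2,\dots,A^{t-1}$ is completed. Each such entry has at most one
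stay of this kind per type, so
\[
Q\;\ge\;\frac{G}{4\sqrt{M}}-(t-2)n^2 .
\]
Here $D$ plays the part of the imposed reads and writes of
\cite[Section~5]{BDHS09}.

\section{Sharpness of the lower bound, and open problems}
\label{sec:open}

Blocked algorithms for dense matrices attain Theorem~\ref{thm:main} up to
a constant factor; see \cite{BDHS11} for a survey. The constants above
are not sharp. For multiplying distinct dense $n$-by-$n$ matrices, Smith,
Lowery, Langou and van de Geijn \cite{SLLG19} obtain the optimal leading
term $2n^3/\sqrt{M}$ from Loomis--Whitney and segments of optimized
length. We do not know whether a count of pairs can reach that constant.

The bounds for orthogonal transformations in \cite[Section~4]{BDHS09} are
separate theorems, and we have not reproved them. They allow many S2/D2
operands of one type, whereas Lemma~\ref{lemma:pairs} needs a bound on
the stays of all three types. It would be interesting to know whether
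arrival order simplifies those arguments as well.

\end{document}
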